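\documentclass[11pt,leqno,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ver}{\mathrm{Ver}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\begin{center}
{\LARGE\bf Partition functions of the vertex model\\[1mm] in every characteristic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\small{\bf Abstract.}
Draisma, Gijswijt, Lov\'asz, Regts, and Schrijver characterized the partition functions of $k$-color vertex models over algebraically closed fields of characteristic $0$. We show that their characterization holds in every characteristic, except that in characteristic $2$ with $k$ even one extra color may be needed. We also determine the multiplicative parameters of loopless graphs whose vertex connection ranks are exponentially bounded. In positive characteristic they are the partition functions of vertex models of finite rank, and in characteristic $0$ those of mixed models of finite rank.}

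\section{Survey of results}

Throughout, $\F$ is an algebraically closed field of characteristic $p\geq0$, and $\GG$ is the set of isomorphism classes of finite graphs, with loops and multiple edges allowed. A {\em $k$-color vertex model} \cite{HJ} is a function $y:\N^k\to\F$. Its {\em partition function} is
\begin{equation}
f_y(G):=\sum_{\kappa:E(G)\to[k]}\ \prod_{v\in V(G)}y_{\kappa(\delta(v))},
\end{equation}
where $[k]=\{1,\ldots,k\}$ and $\kappa(\delta(v))\in\N^k$ counts the colors on the edges at $v$, a loop counting twice. The {\em rank} of $y$ is the rank of the matrix $(y_{\alpha+\beta})_{\alpha,\beta\in\N^k}$.

A function $f:\GG\to\F$ is {\em multiplicative} if $f(\emptyset)=1$ and $f$ turns disjoint unions into products. For $U\subseteq V(G)$ and $s:U\to V(G)$, let $G_s$ arise from $G$ by adding an edge $us(u)$ for each $u\in U$. Consider the condition
\begin{equation}\tag{$A_k$}
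\sum_{\pi\in S_U}\sgn(\pi)f(G_{s\circ\pi})=0\quad\text{for all $G$, $U$, $s$ with $|U|=k+1$.}
\end{equation}
The case $p=0$ of the following is the main theorem of Draisma, Gijswijt, Lov\'asz, Regts, and Schrijver \cite{DGLRS}.

\begin{theorem}\label{t1}
Unless $p=2$ and $k$ is even and positive, a function $f:\GG\to\F$ is the partition function of a $k$-color vertex model over $\F$ if and only if $f$ is multiplicative and satisfies $(A_k)$.

If $p=2$ and $k$ is even and positive, these conditions are necessary and not sufficient, and they imply that $f$ is the partition function of a $(k+1)$-color vertex model.
\end{theorem}

If the number of colors is left free and $p>0$, the coefficients in $(A_k)$ are irrelevant. Given vertices $u_1,\ldots,u_n,v_1,\ldots,v_n$ of $G$, not necessarily distinct, and $\pi\in S_n$, let $G_\pi$ arise by adding the edges $u_iv_{\pi(i)}$. Say that $f$ {\em satisfies an identity} of degree $n\geq1$ if there are $c_\pi\in\F$, not all $0$, with
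\begin{equation}\label{ident}
\sum_{\pi\in S_n}c_\pi f(G_\pi)=0\quad\text{for all $G$ and all $u_1,\ldots,u_n,v_1,\ldots,v_n$.}
\end{equation}

An {\em $l$-fragment} is a graph with $l$ numbered half-edges, its {\em legs}, each attached to a vertex. For $l$-fragments $G$ and $H$, form the graph $G\cdot H$ by gluing equally numbered legs into edges, and let $D_{f,l}:=(f(G\cdot H))_{G,H}$. This is a submatrix of the usual {\em edge connection matrix} $C'_{f,l}$, in which two legs may also form an edge without vertices. Gluing can then create vertexless loops. Each of them contributes a fixed factor, the {\em loop value}.

\begin{theorem}\label{t2}
Let $p>0$ and let $f:\GG\to\F$ be multiplicative. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $f$ is the partition function of a vertex model over $\F$;
\item[\rm(ii)] $f$ satisfies an identity;
\item[\rm(iii)] $\rank(C'_{f,2n})<n!$ for some $n$ and some loop value.
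\end{itemize}
If $p$ is odd and $\rank(C'_{f,l})\leq r^l$ for all $l$, where $r\geq1$, then $(p-1)r$ colors suffice. The factor $p-1$ is best possible.
\end{theorem}

Next we glue along vertices. An {\em $l$-labeled graph} has $l$ distinct vertices labeled $1,\ldots,l$. For two of them, $GH$ arises from their disjoint union by identifying vertices with equal labels. The {\em vertex connection matrix} is $C_{f,l}:=(f(GH))_{G,H}$.

For $p\neq2$, a {\em mixed model} consists of a finite-dimensional super vector space $X$, an even supersymmetric tensor $e\in X\otimes X$, and an even linear function $y$ on the supersymmetric algebra $\Sym X$. Its partition function is obtained by putting $e$ on each edge and $y$ on each vertex and contracting. Its rank is that of the bilinear form $(a,b)\mapsto y(ab)$.

\begin{theorem}\label{t3}
Let $f$ be an $\F$-valued function on loopless graphs with $f(\emptyset)=1$, and consider, for real $r\geq1$, the condition
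\begin{equation}\label{vr}
\rank(C_{f,l})\leq r^l\quad\text{for all $l\geq0$.}
\end{equation}
\begin{itemize}
\item[\rm(i)] If $p=0$, then \eqref{vr} holds if and only if $f$ is the partition function of a mixed model of rank at most $r$.
\item[\rm(ii)] If $p=2$, then \eqref{vr} holds if and only if $f$ is the partition function of a vertex model of rank at most $r$.
\item[\rm(iii)] If $p$ is odd, then \eqref{vr} holds for some $r$ if and only if $f$ is the partition function of a vertex model of finite rank.
\end{itemize}
\end{theorem}

Loops must be excluded here; see the end of Section \ref{s5}.

Finally, let $G/s$ arise from $G_s$ by contracting the added edges. By \cite[Theorem 2]{DGLRS}, for $p=0$ a partition function comes from a vertex model of rank at most $r\in\N$ if and only if
\begin{equation}\tag{$B_r$}
\sum_{\pi\in S_U}\sgn(\pi)f(G/s\circ\pi)=0\quad\text{whenever $|U|=r+1$ and $s(U)\cap U=\emptyset$.}
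\end{equation}
For this theorem it is the odd characteristics that are exceptional.

\begin{theorem}\label{t4}
Let $p>0$. A multiplicative $f:\GG\to\F$ is the partition function of a vertex model of finite rank if and only if it satisfies $(B_r)$ for some $r$. If $p=2$, then $(B_r)$ holds if and only if the rank can be taken at most $r$. For each odd $p$ there are $f$ and $r$ such that $(B_r)$ holds and the rank cannot be taken at most $r$.
\end{theorem}

We do not determine the least possible rank when $p$ is odd.

\section{Background}

This section describes earlier work and the origin of our tools.

Over the reals, Freedman, Lov\'asz, and Schrijver \cite{FLS} characterized the partition functions of spin models by \eqref{vr} together with positive semidefiniteness, and Szegedy \cite{Sz07} characterized those of vertex models by positive semidefiniteness of the $C'_{f,l}$. The proof in \cite{DGLRS} uses the Reynolds operator of the orthogonal group and averages over symmetric groups of all degrees. So it does not apply for any $p>0$, even if $p$ is large compared with $k$. Im, Khovanov, and Ostrik \cite{IKO} study the analogue of $(A_k)$ for general monoidal categories.

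Over $\mathbb{C}$, Schrijver \cite{Sch} characterized partition functions of vertex models by the growth of $\rank(C'_{f,l})$. Regts and Sevenster \cite{RS} introduced mixed partition functions and conjectured that they are the only multiplicative functions for which this growth is at most exponential. Whistler \cite{Wh} recently proved this, with the exact number of colors, by applying Deligne's theorem \cite{De} to a category of fragments. His is the work closest to ours. Theorem \ref{t2} shows that the answer is different in positive characteristic, where ordinary vertex models suffice.

Lov\'asz \cite[Section 2.5.2]{Lo} posed the problem of characterizing the graph parameters with exponentially bounded {\em vertex} connection rank. Szegedy \cite{Sz10} asked whether, over $\mathbb{C}$, the conditions $f(\emptyset)=1$ and \eqref{vr} force a vertex model of finite rank, and a counterexample is given in \cite{DGLRS}. Theorem \ref{t3} solves Lov\'asz's problem for multiplicative parameters of loopless graphs. It also answers Szegedy's question affirmatively, for such graphs, whenever $p>0$.

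We follow Whistler's plan of building a semisimple category, applying a fibre functor, and bounding dimensions through the action of permutations. For $p>0$ the functor is provided by Coulembier, Etingof, and Ostrik \cite{CEO}, and it takes values in the Verlinde category. The argument that nilpotent morphisms have trace $0$ is Schrijver's \cite{Sch}; see \cite{EP} for a general form. The reduction of permutations in Section \ref{s31} is Latyshev's argument \cite{La} from the theory of polynomial identities. That any identity implies an alternating one when $p>0$ has a categorical counterpart in \cite[Proposition 4.7]{CEO}. The main additional steps are lifting a model from the Verlinde category to vector spaces, and passing from vertex gluing to edge gluing. The latter is related to the contractibility and the connectors of Lov\'asz and Szegedy \cite{LS}.

\section{Proof of Theorem \ref{t1}}\label{s3}

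A {\em model} in an $\F$-linear symmetric monoidal category with $\End(\one)=\F$ consists of an object $X$ and morphisms $e:\one\to X\otimes X$ and $t_d:X^{\otimes d}\to\one$ ($d\in\N$), each invariant under permuting the tensor factors. Its partition function is
\begin{equation}\label{pf}
G\mapsto\Big(\bigotimes_{v\in V(G)}t_{\deg v}\Big)\circ\sigma_G\circ e^{\otimes E(G)},
\end{equation}
where the permutation $\sigma_G$ takes each half-edge to its vertex. Linear symmetric monoidal functors preserve partition functions. A $k$-color vertex model is a model on the vector space with basis $x_1,\ldots,x_k$ having $e=\sum_ix_i\otimes x_i$. A mixed model is a model in super vector spaces.

If the category is rigid and semisimple, let $Y_d:=\bigoplus_{i\leq d}X^{\otimes i}$, and let $M_d:Y_d\to Y_d^*$ correspond to the pairing with components $t_{i+j}$. The {\em rank} of the model is the supremum over $d$ of the length (the number of simple summands) of the image of $M_d$. This extends the earlier definitions. We call $\sum_{\pi\in S_n}\sgn(\pi)\pi$ the {\em antisymmetrizer}.

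Necessity in Theorem \ref{t1} holds for every model on a vector space $V$ of dimension at most $k$, since the antisymmetrizer vanishes on $V^{\otimes(k+1)}$.

Sufficiency rests on four propositions, which we prove in the subsections below. A {\em quantum} graph or fragment is a formal linear combination of graphs or fragments, and all operations are extended linearly. A quantum $l$-fragment $a$ is {\em null} if $f(a\cdot H)=0$ for each $l$-fragment $H$. For $l=2$, let $\hat a$ arise by gluing the two legs of $a$ to each other.

\begin{proposition}\label{p1}
Let $f$ be multiplicative and satisfy an identity of degree $n$. Then $\rank(D_{f,l})\leq(n-1)^l$ for all $l$, and $f(\hat a)=0$ for each null quantum $2$-fragment $a$.
\end{proposition}

For $p>0$, the indecomposable $\F[\mathbb{Z}/p]$-modules are the Jordan blocks $J_1,\ldots,J_p$, with $\dim J_j=j$. The {\em Verlinde category} $\Ver_p$ is the category of finite-dimensional $\F[\mathbb{Z}/p]$-modules, modulo those morphisms $g$ for which $gh$ has trace $0$ for every morphism $h$ in the opposite direction. The quotient functor $\Phi$ is linear, full, and symmetric monoidal, and it kills the free module $J_p$. The category $\Ver_p$ is semisimple, with simple objects $\Phi(J_1),\ldots,\Phi(J_{p-1})$; see \cite{CEO}. In particular, $\Ver_2$ is the category of vector spaces. Let $\VV$ be $\Ver_p$ if $p>0$, and the category of finite-dimensional super vector spaces if $p=0$.

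\begin{proposition}\label{p2}
Let $f$ be multiplicative with $\rank(D_{f,l})\leq r^l$ for all $l$, where $r\geq1$. Then there is a model $(X,e,t)$ in $\VV$ such that:
\begin{itemize}
\item[\rm(a)] its partition function equals $f$ on loopless graphs, and on all graphs if $f$ satisfies an identity;
\item[\rm(b)] if $f$ satisfies $(A_k)$, the antisymmetrizer vanishes on $X^{\otimes(k+1)}$;
\item[\rm(c)] $X$ has length at most $r$;
\item[\rm(d)] if $\rank(C_{f,l})\leq\rho^l$ for all $l$, the model has rank at most $\rho$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{p3}
Let $p>0$, let $(X,e,t)$ be a model in $\Ver_p$, and write $X=\Phi(V)$, where $V$ has no summand $J_p$. Then there is a model on the vector space $V$ with the same partition function. It can be taken of finite rank if $(X,e,t)$ has finite rank, and of the same rank if $p=2$. If the antisymmetrizer vanishes on $X^{\otimes(k+1)}$, then $\dim V\leq k$.
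\end{proposition}

\begin{proposition}\label{p4}
A model on a vector space of dimension at most $k$ has the same partition function as some $k$-color vertex model of no larger rank, unless $p=2$ and $e$ is alternating of rank $k>0$. In that case the same holds with $k+1$ colors.
\end{proposition}

Now let $p>0$, the case $p=0$ being \cite[Theorem 1]{DGLRS}, and let $f$ be multiplicative and satisfy $(A_k)$. Then
\begin{equation}\label{alt}
\text{\eqref{ident} holds with $n=k+1$ and $c_\pi=\sgn(\pi)$,}
\end{equation}
since the terms cancel in pairs if two of the $u_i$ coincide. By Propositions \ref{p1}, \ref{p2}, and \ref{p3}, $f$ is the partition function of a model on a vector space of dimension at most $k$. Alternating matrices have even rank, so Proposition \ref{p4} gives the required vertex model. The example needed for $p=2$ is given in Section \ref{s34}.

\subsection{Counting permutations}\label{s31}

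Order $S_N$ lexicographically, and let it act on words $w\in[m]^N$ by $\sigma w:=w\circ\sigma^{-1}$. Let $P_m(N)$ be the set of permutations in $S_N$ without a decreasing subsequence of length $m+1$. Each $\pi\in P_m(N)$ splits into $m$ increasing subsequences. If the word $w$ records such a splitting, then
\begin{equation}\label{tri}
\text{$\pi$ is the smallest $\sigma\in S_N$ with $\sigma w=\pi w$.}
\end{equation}
Hence $|P_m(N)|\leq m^{2N}$. By Regev \cite{Re},
\begin{equation}\label{regev}
\lim_{N\to\infty}|P_m(N)|^{1/N}=m^2.
\end{equation}

\begin{proof}[Proof of Proposition \ref{p1}]
Let $I_N$ be the space of all $\sum c_\pi\pi\in\F S_N$ satisfying \eqref{ident} with $N$ in place of $n$. By renumbering the $v_i$, we find in $I_n$ an element with nonzero coefficient at any prescribed permutation.

First prescribe the order-reversing permutation. If $\pi\in S_N$ has a decreasing subsequence of length $n$, apply this identity to the corresponding $n$ edges, regarding the other $N-n$ edges as part of $G$. This expresses $\pi$ modulo $I_N$ in smaller permutations. So $P_{n-1}(N)$ spans $\F S_N/I_N$.

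Let $l\geq1$ and $\rank(D_{f,l})\geq m$. Choose quantum $l$-fragments $a_i,b_i$ ($i\in[m]$) with $f(a_i\cdot b_j)=\delta_{ij}$. For $w,w'\in[m]^N$, let $G$ be the disjoint union of $a_{w_1},\ldots,a_{w_N},b_{w'_1},\ldots,b_{w'_N}$. Let the $u_i$ be the vertices carrying the legs of the $a$'s, and the $v_i$ those carrying the legs of the $b$'s. For $\sigma\in S_N$, let $\tilde\sigma\in S_{lN}$ permute the $N$ blocks of $l$ legs according to $\sigma$. Then $f(G_{\tilde\sigma})$ is $1$ if $w'=\sigma w$, and $0$ otherwise.

It follows that the $\tilde\pi$ with $\pi\in P_m(N)$ are linearly independent modulo $I_{lN}$. Indeed, in a nontrivial relation take the largest $\pi$ that occurs, and evaluate with $w$ as in \eqref{tri} and $w'=\pi w$. Only $\pi$ contributes, a contradiction. Thus $|P_m(N)|\leq(n-1)^{2lN}$ for all $N$, and \eqref{regev} gives $m\leq(n-1)^l$.

For the second statement, take an identity with $c_{\rm id}\neq0$. Apply it to $n$ copies of $a$, where $u_i$ and $v_i$ carry the two legs of the $i$th copy. If $\pi(i)\neq i$, both legs of the $i$th copy are glued to the remaining copies, so the term of $\pi$ vanishes. What is left is $c_{\rm id}f(\hat a)^n=0$.
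\end{proof}

\subsection{The category of fragments}

We prove Proposition \ref{p2}. We use the following theorem, due to Deligne \cite{De} for $p=0$ and to Coulembier, Etingof, and Ostrik \cite[Theorem 1.1]{CEO} for $p>0$.

\begin{quote}\it
Let $\CC$ be a semisimple abelian $\F$-linear rigid symmetric monoidal category with $\End(\one)=\F$. Suppose that for each object $Y$ the length of $Y^{\otimes N}$ is at most exponential in $N$. Then there is an exact linear symmetric monoidal functor $\omega:\CC\to\VV$.
\end{quote}

Let $H(m,n)$ be the space of quantum $(m+n)$-fragments modulo the null ones, with $m$ legs regarded as inputs and $n$ as outputs. It has dimension at most $r^{m+n}$. By multiplicativity $H(0,0)=\F$, where a graph $G$ represents $f(G)$.

Gluing some legs (possibly none) of a null $a$ to legs of a separate fragment $b$ gives a null result, since testing it against $H$ amounts to testing $a$ against a fragment built from $b$ and $H$. So gluing outputs to inputs gives an associative composition, and disjoint union gives a tensor product compatible with it. For $a\in H(m,n)$ and $b\in H(n,m)$, let $\langle a,b\rangle$ be the value of $f$ after gluing the outputs of each to the inputs of the other. This pairing is nondegenerate. We claim:
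\begin{equation}\label{nil}
\text{if $ab$ is nilpotent, then $\langle a,b\rangle=0$.}
\end{equation}
Let $\gamma_j:=\langle(ab)^{j-1}a,b\rangle$, the value of a closed chain with $j$ copies each of $a$ and $b$. It vanishes for large $j$. If $\gamma_1\neq0$, take $j$ maximal with $\gamma_j\neq0$ and put $a':=(ab)^{j-1}a$. Permute the $N$ blocks of outputs of $(a')^{\otimes N}$ by $\pi\in S_N$, and the blocks of inputs of $b^{\otimes N}$ by $\sigma\in S_N$. The pairing of the results is the product of $\gamma_{j|c|}$ over the cycles $c$ of $\sigma^{-1}\pi$, which is nonzero exactly if $\pi=\sigma$. So $N!\leq r^{(m+n)N}$ for all $N$, which is absurd. This proves \eqref{nil}.

As every leg is attached to a vertex, we still have to find identity morphisms. By \eqref{nil}, the finite-dimensional algebra $H(1,1)$ has no nonzero nilpotent ideal. By Wedderburn's theorem it has a unit $\iota$ (with $\iota=0$ if the algebra is zero). Exchanging the two legs is an anti-automorphism of $H(1,1)$, so it fixes $\iota$. Let $a\in H(m,1)$. For each $b\in H(1,m)$ we have $(a-\iota a)b=ab-\iota(ab)=0$. So $a=\iota a$ by \eqref{nil}. In other words,
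\begin{equation}\label{unit}
\text{attaching $\iota$ to a leg does not change the class of a fragment.}
\end{equation}

Therefore the $H(m,n)$ are the morphism spaces of a monoidal category with objects $Z^{\otimes n}$ ($n\in\N$) and identities $\iota^{\otimes n}$. Renumbering the outputs of $\iota^{\otimes n}$ gives morphisms that act on fragments by renumbering legs, and these make the category symmetric. By \eqref{unit}, $\iota$ viewed in $H(0,2)$ and in $H(2,0)$ makes $Z$ self-dual.

Let $\CC$ arise by adjoining finite direct sums and images of idempotents. Consider an element of the radical of $\End(\bigoplus_iZ^{\otimes n_i})$. For each of its matrix entries $a$, all products $ab$ as in \eqref{nil} are nilpotent, so $a=0$. Thus these algebras are semisimple, and so are all endomorphism algebras in $\CC$. Hence $\CC$ is semisimple abelian \cite[Lemma 2]{Ja}. If $Y$ is a summand of a sum of $q$ objects $Z^{\otimes n_i}$ with $n_i\leq d$, then $Y^{\otimes N}$ has length at most $\dim\End(Y^{\otimes N})\leq(qr^d)^{2N}$. So the functor $\omega$ exists.

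The object $Z$, the element $\iota\in H(0,2)$, and the single vertices with $d$ legs form a model in $\CC$. Let $(X,e,t)$ be its image under $\omega$.

(a) The value of this model at $G$ is the value of $f$ after inserting $\iota$ into each edge of $G$. An edge that is not a loop lies in an edge cut, so by \eqref{unit} inserting $\iota$ into it does not change the value of $f$. If $f$ satisfies an identity, the same holds for a loop: cut it to obtain a $2$-fragment $a$, and apply Proposition \ref{p1} to the null quantum fragment $a-\iota a$.

(b) The pairing of the antisymmetrizer in $H(k+1,k+1)$ with any fragment is a linear combination of sums as in \eqref{alt}. So this antisymmetrizer is $0$.

For (c) and (d) we use, for objects $Y$ of $\CC$:
\begin{equation}\label{len}
\text{if $\dim\End(Y^{\otimes N})\leq\rho^{2N}$ for all $N$, then $\omega(Y)$ has length at most $\rho$.}
\end{equation}
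Indeed, let $\omega(Y)=X_1\oplus\cdots\oplus X_m$ with all $X_i\neq0$. Then $\omega(Y)^{\otimes N}$ is the sum of the nonzero objects $X_w:=\bigotimes_iX_{w_i}$, and $\sigma\in S_N$ maps $X_w$ isomorphically onto $X_{\sigma w}$. By \eqref{tri}, as before, the elements of $P_m(N)$ act linearly independently on $\omega(Y)^{\otimes N}$, hence on $Y^{\otimes N}$. Now \eqref{regev} gives $m\leq\rho$.

(c) Apply \eqref{len} to $Z$.

(d) Form $Y_d$ and $M_d$ for the model in $\CC$, and let $A:=Y_d/\ker M_d$. The symmetric pairing on $Y_d$ induces a nondegenerate one on $A$, so $A\cong A^*$. By semisimplicity, $\dim\Hom(\one,A^{\otimes l})$ is the rank of the induced bilinear form on $\Hom(\one,Y_d^{\otimes l})$. The latter space is spanned by fragments whose legs are divided into $l$ groups. Let the legs of group $i$ end in a new vertex labeled $i$. Then the form becomes $(G,H)\mapsto f(GH)$, so it has rank at most $\rho^l$. Hence $\dim\End(A^{\otimes N})=\dim\Hom(\one,A^{\otimes2N})\leq\rho^{2N}$, and \eqref{len} applies to $A$. \qed

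\subsection{Lifting from the Verlinde category}

We prove Proposition \ref{p3}. For $p=2$ it is immediate, so let $p$ be odd. Each morphism lifts through $\Phi$. The difficulty is to keep the lift of $t_d$ symmetric when $d\geq p$. We need the following fact, going back to Almkvist and Fossum \cite{AF}:
\begin{equation}\label{free}
\text{$\Sym^nJ_j$ is a free module if $p-j<n<p$.}
\end{equation}
For $j=p$ this holds as $\Sym^nJ_p$ is a summand of $J_p^{\otimes n}$. Multiplication by a nonzero invariant vector of $J_j$ gives an exact sequence
\[
0\to\Sym^{n-1}J_j\to\Sym^nJ_j\to\Sym^nJ_{j-1}\to0.
\]
Free modules are injective and their summands are free, so \eqref{free} follows by downward induction on $j$.

Write $V=T\oplus V_1\oplus\cdots\oplus V_s$, where $T$ is a trivial module with basis $x_1,\ldots,x_m$ and each $V_i$ is one of $J_2,\ldots,J_{p-1}$. Let $R:=\F[x_1,\ldots,x_m]$. For $\beta\in\N^s$, put $V^\beta:=\bigotimes_iV_i^{\otimes\beta_i}$ and $S_\beta:=\prod_iS_{\beta_i}$. Let $\tilde H_\beta$ and $H_\beta$ be the spaces of $S_\beta$-invariant morphisms $V^\beta\to\F$ and $\Phi(V^\beta)\to\one$, respectively.

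Expand $V^{\otimes d}$ as a direct sum. Each $S_d$-orbit of summands contains exactly one of the form $x_1^{\otimes\alpha_1}\otimes\cdots\otimes x_m^{\otimes\alpha_m}\otimes V^\beta$, and its stabilizer acts on it through $S_\beta$. So giving the symmetric morphisms $t_d$ amounts to giving linear maps $t_\beta:R\to H_\beta$, where $t_\beta(x^\alpha)$ is the restriction to this summand. The same holds for modules, with $\tilde H_\beta$ in place of $H_\beta$.

If some $\beta_i\geq p-1$, then $H_\beta=0$, because by \eqref{free} the functor $\Phi$ kills the symmetrizing idempotent of $V_i^{\otimes(p-1)}$. Otherwise $|S_\beta|$ is prime to $p$, and averaging shows that $\Phi:\tilde H_\beta\to H_\beta$ is onto. In either case we can choose a linear section $\lambda_\beta:H_\beta\to\tilde H_\beta$. The maps $\lambda_\beta\circ t_\beta$ define symmetric lifts $\tilde t_d$ of all $t_d$. As $p$ is odd, $e$ also has a symmetric lift $\tilde e$. Then $\Phi$ maps the model $(V,\tilde e,\tilde t)$ to $(X,e,t)$, so they have the same partition function. Forgetting the action of $\mathbb{Z}/p$ gives a model in vector spaces.

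Suppose that $(X,e,t)$ has finite rank $\rho$, and consider the ideal
\[
K:=\{q\in R\mid t_\beta(qR)=0\text{ for all }\beta\}.
\]
Let $q_1,\ldots,q_n\in R$ be linearly independent modulo $K$, and view them as morphisms $\one\to Y_d$ for large $d$. The spaces of linear relations among $M_dq_1,\ldots,M_dq_n$ decrease with $d$ and have intersection $0$. So for some $d$ the image of $M_d$ contains $n$ copies of $\one$. Hence $\dim R/K\leq\rho$. As a linear function on $\Sym V$, the lift $\tilde t$ vanishes on the ideal generated by $K$ and the $\Sym^{p-1}V_i$. This ideal has finite codimension, so the lift has finite rank.

The last statement is \cite[Example 4.5]{CEO}; here is a proof. Let $V=\bigoplus_iJ_{j_i}$ and $n:=\dim V$. On $V^{\otimes n}$, the product of the antisymmetrizer and the projection onto $\bigotimes_iJ_{j_i}^{\otimes j_i}$ has trace $\prod_ij_i!\neq0$. So the antisymmetrizer is nonzero on $X^{\otimes n}$. For $n>k$ it is a multiple of the antisymmetrizer on the first $k+1$ factors. Hence $n\leq k$. \qed

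\subsection{Choosing the colors}\label{s34}

\begin{proof}[Proof of Proposition \ref{p4}]
If $e=\sum_{i=1}^kz_i\otimes z_i$, put $y_\alpha:=t_{|\alpha|}(z_1^{\otimes\alpha_1}\otimes\cdots\otimes z_k^{\otimes\alpha_k})$. Expanding \eqref{pf} gives $f_y$, and the rank does not increase.

View $e$ as a symmetric matrix, of rank $q\leq k$. It is congruent to a diagonal matrix, unless $p=2$ and $e$ is alternating and nonzero \cite{Al}. Outside this case $e$ is therefore a sum of $q$ terms $z\otimes z$. In the alternating case $e\oplus(1)$ is a sum of $q+1$ such terms, and by projection so is $e$. Finally, add terms with $z=0$ as needed.
\end{proof}

To finish the proof of Theorem \ref{t1}, let $p=2$ and $k=2m>0$. Choose distinct $\lambda_1,\ldots,\lambda_m\in\F\setminus\{0,1\}$. On the space with basis $a_1,b_1,\ldots,a_m,b_m$, take
\[
e:=\sum_i(a_i\otimes b_i+b_i\otimes a_i),\qquad t_d:=\sum_i\big(\lambda_i(a_i^*)^{\otimes d}+(b_i^*)^{\otimes d}\big).
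\]
The partition function $f$ is multiplicative and satisfies $(A_k)$. Its value $f_n$ on the path with $n$ vertices is given by $f_{2j}=0$ and $f_{2j+1}=\sum_i(1+\lambda_i)\lambda_i^j$, for $j\geq1$. By Vandermonde's determinant, $(f_{i+j})_{i,j\in[k]}$ is nonsingular.

Suppose $f=f_y$ for a $k$-color vertex model $y$. The path with $i$ vertices and a leg at one end gives a vector $z_i\in\F^k$, and $z_i^Tz_j=f_{i+j}$. So $z_1,\ldots,z_k$ is a basis. But $z_i^Tz_i=0$ means that the entries of $z_i$ add up to $0$, so all $z_i$ lie in one hyperplane. This is a contradiction. \qed

\section{Proof of Theorem \ref{t2}}\label{s4}

For a $k$-color vertex model and loop value $k$, the matrix $C'_{f,l}$ is a Gram matrix of vectors in $(\F^k)^{\otimes l}$. So (i) implies (iii). If (iii) holds, the $n!$ rows given by the perfect matchings between the first $n$ and the last $n$ legs are linearly dependent, which gives (ii). Propositions \ref{p1}--\ref{p4} show that (ii) implies (i). If $\rank(C'_{f,l})\leq r^l$ for all $l$, then $X$ has length at most $r$ by Proposition \ref{p2}(c). So $\dim V\leq(p-1)r$ in Proposition \ref{p3}, which gives the bound on the number of colors.

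To see that $p-1$ is best possible, let $p$ be odd and let $n$ be a positive multiple of $6$. Let $W=U_1\oplus U_2\oplus U_3$ be the orthogonal sum of three copies of a symplectic space $U$ of dimension $n/3$, and let $B$ be the form on $W$. Choose $D_3,D_4$ whose products span $\End(U)$. Define self-adjoint operators $N_1,\ldots,N_4$ on $W$ as follows:
\begin{itemize}
\item $N_1$ interchanges $U_1$ and $U_2$ and kills $U_3$;
\item $N_2$ interchanges $U_2$ and $U_3$ and kills $U_1$;
\item for $j=3,4$, $N_j$ maps $U_1$ to $U_3$ by $D_j$, maps $U_3$ to $U_1$ by its adjoint, and kills $U_2$.
\end{itemize}
For $j=3,4$, the product $N_1N_2N_j$ is $D_j$ on $U_1$ and $0$ on $U_2\oplus U_3$. It follows that the products of the $N_j$ span $\End(W)$.

Let $X:=\F x\oplus W$, with $x$ even and $W$ odd, and let $e$ be $x\otimes x$ plus the tensor dual to $B$. Let $\tau$ be any linear function on $\Lambda^4W$. Define $y$ on $\Sym X=\F[x]\otimes\Lambda W$ by
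\begin{equation}\label{ex}
y(x):=1,\qquad y(x^jww'):=B(N_jw,w')\ \ (j\in[4]),\qquad y|\Lambda^4W:=\tau,
\end{equation}
and by $y:=0$ on all other components $x^j\Lambda^iW$. The partition function $f$ of this mixed model has $\rank(C'_{f,l})\leq(n+1)^l$, for loop value $1-n$.

Each quantum $2$-fragment $a$ gives an even endomorphism $a_X$ of $X$, with supertrace $f(\hat a)$. A vertex with two legs and $j$ pendant neighbors gives $\pm N_j$ on $W$ and $0$ on $x$. Hence
\begin{equation}\label{all}
\text{each endomorphism of $W$, extended by $0$ on $x$, is of the form $a_X$.}
\end{equation}
Choose such an $a$ with distinct nonzero eigenvalues $\lambda_1,\ldots,\lambda_n$ on $W$. In any $k$-color vertex model with partition function $f$, it gives a $k\times k$ matrix whose $j$th power has trace $-\sum_i\lambda_i^j$, for all $j\geq1$. By Vandermonde's determinant, each $\lambda_i$ is an eigenvalue of this matrix with multiplicity $-1$ modulo $p$. So $k\geq(p-1)n$, while $r=n+1$ and $n$ is arbitrarily large. \qed

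\section{Proof of Theorem \ref{t3}}\label{s5}

For necessity, let $A$ be the quotient of $\Sym X$ by the radical of the form $y(ab)$. Its dimension is the rank of the model. Contracting at the unlabeled vertices only, an $l$-labeled graph gives an element of $A^{\otimes l}$, and $f(GH)$ is bilinear in the elements given by $G$ and $H$. So $\rank(C_{f,l})\leq(\dim A)^l$.

For sufficiency, assume \eqref{vr}. The case $l=0$ shows that $f$ is multiplicative. Extend $f$ to $\GG$ by ignoring loops, which does not change $\rank(C_{f,l})$. By Propositions \ref{p2}(a),(d), \ref{p3}, and \ref{p4}, it suffices to prove the following.

\begin{proposition}\label{p5}
If $f$ is multiplicative and satisfies \eqref{vr}, then $\rank(D_{f,l})\leq r^l$ for all $l$.
\end{proposition}

\begin{proof}
Call a quantum $l$-labeled graph $g$ {\em null} if $f(gH)=0$ for each $l$-labeled graph $H$. Call it {\em stable} if in none of its terms two distinct labeled vertices are adjacent. For $2$-labeled $h$, let $\bar h$ arise by identifying the two labeled vertices. We first show:
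\begin{equation}\label{contr}
\text{if $h$ is $2$-labeled, null, and stable, then $f(\bar h)=0$.}
\end{equation}
Write $h=\sum_{j=1}^qc_jH_j$, where each $H_j$ is stable and has at most $v$ vertices. Take vertices $x_1,\ldots,x_N$ and $N$ copies of $h$. For $\pi,\sigma\in S_N$, identify the labels $1$ and $2$ of the $i$th copy with $x_{\pi(i)}$ and $x_{\sigma(i)}$, and let $Q_{\pi,\sigma}$ be the value of $f$ on the result. If $\pi(i)\neq\sigma(i)$ for some $i$, then $Q_{\pi,\sigma}=0$, as $h$ is null. So $Q$ is $f(\bar h)^N$ times the identity matrix of order $N!$.

On the other hand, expanding all copies of $h$ writes $Q$ as a linear combination of $q^N$ matrices. In each of them, the graphs have a common vertex set, of size at most $vN$. Label all these vertices. The edges that come from edges at label $1$ form a graph $K_\pi$ that does not depend on $\sigma$, by stability. The other edges form a graph $K'_\sigma$ that does not depend on $\pi$. The entries are $f(K_\pi K'_\sigma)$, so each of these matrices has rank at most $r^{vN}$. Hence $\rank(Q)\leq(qr^v)^N<N!$ for large $N$. This proves \eqref{contr}.

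Next let $g$ be $l$-labeled, null, and stable, and let $g'$ arise by identifying two labeled vertices, say $1$ and $2$. Then $g'$ is stable, and we claim that it is null. Given an $(l-1)$-labeled graph $H$, give label $1$ to its vertex with the merged label, and add an isolated vertex with label $2$. Multiply the result by $g$ and forget the labels $3,\ldots,l$. This gives a null and stable $h$ with $\bar h=g'H$. So $f(g'H)=0$ by \eqref{contr}.

For a quantum $l$-fragment $a$, let $a^\bullet$ arise by ending leg $i$ in a new vertex labeled $i$. It is stable. Suppose that $a^\bullet$ is null, and let $H$ be an $l$-fragment. Identify labels $i$ and $j$ of $a^\bullet$ whenever legs $i$ and $j$ of $H$ are at the same vertex. By the claim, the result is null. Its product with $H$, labeled at the vertices that carry legs, is $a\cdot H$. So $f(a\cdot H)=0$. Thus each linear relation among rows $G^\bullet$ of $C_{f,l}$ also holds among the rows $G$ of $D_{f,l}$, and $\rank(D_{f,l})\leq\rank(C_{f,l})$.
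\end{proof}

To see that loops must be excluded, let $f(G):=c^{\#\text{loops}}$ with $c\neq1$. All $C_{f,l}$ have rank $1$. Let $a$ be one vertex with two legs, minus two vertices with one leg each. Then $a$ is null and $f(\hat a)=c-1$, so by Proposition \ref{p1}, $f$ satisfies no identity. But the partition function of any vertex model or mixed model satisfies one, as $n!>\dim\End(X^{\otimes n})$ for large $n$.

\section{Proof of Theorem \ref{t4}}

Let $A$ be as at the start of Section \ref{s5}. A graph $G$ gives an element of $A^{\otimes V(G)}$. The sum in $(B_r)$ is obtained from it by applying the antisymmetrizer to the factors indexed by $U$, followed by a linear function. So
\begin{equation}\label{br}
\text{$(B_r)$ holds if the antisymmetrizer vanishes on $A^{\otimes(r+1)}$.}
\end{equation}
This gives necessity.

Conversely, let $f$ be multiplicative and satisfy $(B_r)$. As noted in \cite{DGLRS}, adding a pendant vertex at each $u\in U$ shows that $(A_r)$ holds. Moreover, $\rank(C_{f,l})\leq r^l$. This follows from the proof of the rank bound in Proposition \ref{p1}, where we now take all $u_i,v_i$ distinct, let $G_\pi$ arise by identifying $u_i$ with $v_{\pi(i)}$, and use labeled graphs instead of fragments. So Propositions \ref{p1} and \ref{p2} give a model for $f$ in $\Ver_p$ of rank at most $r$. Propositions \ref{p3} and \ref{p4} turn it into a vertex model of finite rank, and of rank at most $r$ if $p=2$.

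It remains to give the counterexample for odd $p$. Let $f$ be the partition function of the mixed model \eqref{ex}, and let $\rho$ be the rank of the bilinear form $\tau(ab)$ on $\Lambda^2W$. In the algebra $A$, the powers of $x$ span at most $5$ dimensions, and $\Lambda^2W$ spans at most $\rho+5$. The other even components pair only with $1,x,\ldots,x^4$, so they span at most $5$. The $x^jW$ span at most $5n$ dimensions. The other odd components pair only with $W$, so they span at most $n$. The antisymmetrizer kills each basis tensor in which an even vector occurs twice or an odd vector occurs $p$ times. So by \eqref{br}, $f$ satisfies $(B_r)$ for
\[
r:=\rho+q,\quad\text{where }q:=15+6(p-1)n.
\]

Suppose $f=f_{y'}$ for a $k$-color vertex model $y'$ of rank at most $r$, with corresponding algebra $A'$. We show that this restricts $\tau$.

Each quantum $2$-fragment $a$ gives a matrix $a'\in\End(\F^k)$, whose trace equals the supertrace of $a_X$. These matrices form an algebra $\EE$. By \eqref{all}, $a'=0$ implies $a_X|W=0$, and $a'\mapsto a_X|W$ is a homomorphism of $\EE$ onto $\End(W)$. Fix a basis $\theta_1,\ldots,\theta_n$ of $W$. By Wedderburn's principal theorem, the matrix units of $\End(W)$ lift to matrix units $E_{ij}\in\EE$ such that $L:=E_{11}\EE E_{11}$ is a local algebra. Let $\chi:L\to\F$ be its residue map, let $T:=E_{11}\F^k$, and choose a nonzero $u\in T$ with $cu=\chi(c)u$ for all $c\in L$.

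We can also read a quantum $2$-fragment as a $2$-tensor or as a bilinear form. By \eqref{all}, some quantum fragment gives the tensor $\theta_1\otimes\theta_1$ in the mixed model. Applying $E_{11}$ to both legs and antisymmetrizing the legs leaves this tensor unchanged, since $\theta_1$ is odd. For $y'$ we then obtain an antisymmetric tensor $\Omega\in T\otimes T$. Similarly we obtain an antisymmetric bilinear form $\beta$ on $T$ whose counterpart $\beta_X$ in the mixed model has $\beta_X(\theta_1\otimes\theta_1)=1$.

Contracting one leg of $\Omega$ with one leg of $\beta$ gives an element of $L$ with residue $\pm1$, hence a unit. So $\Omega$ and $\beta$ are nondegenerate. Let $\gamma$ be any bilinear form on $T$ given by a quantum fragment. Its contraction with $\Omega$ also lies in $L$, so $\gamma=\beta(c\,\cdot,\cdot)$ for some $c\in L$ with $\chi(c)=\gamma_X(\theta_1\otimes\theta_1)$. Therefore
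\begin{equation}\label{gam}
\gamma(u,z)=\gamma_X(\theta_1\otimes\theta_1)\,\beta(u,z)\quad\text{for all $z\in T$.}
\end{equation}

For $z\in T$, let $z_i$ be the image of $E_{i1}z$ in $A'$. Let $g_{ij}$ be the image of $(E_{i1}\otimes E_{j1})\Omega$ in $A'$, and put $\tau_{iji'j'}:=\tau(\theta_i\theta_j\theta_{i'}\theta_{j'})$. Then
\[
y'(g_{ij}g_{i'j'})=\tau_{iji'j'},\qquad y'(u_iz_jg_{i'j'})=\tau_{iji'j'}\,\beta(u,z).
\]
In the first equation both sides are the value of $f$ on the same quantum graph, and the second is \eqref{gam}. By the first, the orthogonal complement $K$ of all $g_{ij}$ in $A'$ has dimension at most $r-\rho=q$. Together they give $u_iz_j-\beta(u,z)g_{ij}\in K$.

Choose $v\in T$ with $\beta(u,v)=1$. Then $h_{ij}:=u_iv_j-g_{ij}\in K$. Also $u_iu_{i'}\in K$, as $\beta(u,u)=0$. Since $A'$ is commutative,
\[
\tau_{iji'j'}=y'\big((u_iu_{i'})(v_jv_{j'})\big)-y'(h_{ij}h_{i'j'}).
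\]
Each term on the right is, for a suitable pairing of the indices, an $n^2\times n^2$ matrix of rank at most $q$. The arrays of this form lie in a variety of dimension at most $4qn^2=O(n^3)$, which does not depend on $\tau$. But $\tau$ ranges over a space of dimension $\binom n4$. So for large $n$ and general $\tau$, no such $y'$ exists. \qed

\section{An analogue for directed graphs}

The {\em directed partition function} of $y:\N^k\times\N^k\to\F$ is defined as $f_y$ is, except that the colors on the arcs entering and leaving a vertex are counted separately. In $(A_k)$ we now add the arcs $(u,s(u))$. The following extends \cite[Theorem 3]{DGLRS}, and here there is no exceptional case.

\begin{theorem}
For every algebraically closed field $\F$ and every $k$, an $\F$-valued function on directed graphs is the directed partition function of some $y:\N^k\times\N^k\to\F$ if and only if it is multiplicative and satisfies $(A_k)$.
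\end{theorem}

\begin{proof}
Necessity is as before, and by \cite{DGLRS} we may assume $p>0$. We follow Section \ref{s3}, with directed legs, gluing outgoing legs to incoming ones only. In the proof of Proposition \ref{p1}, the $u_i$ are the tails and the $v_i$ the heads of the arcs to be formed, and $\tilde\sigma$ is the permutation that glues the $i$th of the $a$'s to the $\sigma(i)$th of the $b$'s.

In Proposition \ref{p2} the objects are words in two letters, one for each direction. The element $\iota$ is the identity of both letters and makes them dual to each other. We obtain an object $X=\Phi(V)$ with $\dim V\leq k$, the coevaluation $\one\to X\otimes X^*$ for the arcs, and $S_a\times S_b$-invariant morphisms $X^{\otimes a}\otimes(X^*)^{\otimes b}\to\one$ for the vertices.

The latter are the components of symmetric morphisms $(X\oplus X^*)^{\otimes d}\to\one$, so they lift to $V\oplus V^*$ as in Proposition \ref{p3}. The coevaluation lifts to $\sum_ix_i\otimes x_i^*$, for a basis $x_i$ of $V$. Evaluating the lifts on these dual bases, and giving weight $0$ to unused colors, yields $y$.
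\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{Al} A.A. Albert, Symmetric and alternate matrices in an arbitrary field, I, {\em Transactions of the American Mathematical Society} 43 (1938) 386--436.
\bibitem{AF} G. Almkvist, R. Fossum, Decomposition of exterior and symmetric powers of indecomposable $\mathbb{Z}/p\mathbb{Z}$-modules in characteristic $p$ and relations to invariants, in: Lecture Notes in Mathematics 641, Springer, Berlin, 1978, pp. 1--111.
\bibitem{CEO} K. Coulembier, P. Etingof, V. Ostrik, On Frobenius exact symmetric tensor categories (with an appendix by A. Kleshchev), {\em Annals of Mathematics} 197 (2023) 1235--1279.
\bibitem{De} P. Deligne, Cat\'egories tensorielles, {\em Moscow Mathematical Journal} 2 (2002) 227--248.
\bibitem{DGLRS} J. Draisma, D.C. Gijswijt, L. Lov\'asz, G. Regts, A. Schrijver, Characterizing partition functions of the vertex model, {\em Journal of Algebra} 350 (2012) 197--206.
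\bibitem{EP} P. Etingof, D. Penneys, Rigidity of non-negligible objects of moderate growth in braided categories, arXiv:2412.17681.
\bibitem{FLS} M.H. Freedman, L. Lov\'asz, A. Schrijver, Reflection positivity, rank connectivity, and homomorphism of graphs, {\em Journal of the American Mathematical Society} 20 (2007) 37--51.
\bibitem{HJ} P. de la Harpe, V.F.R. Jones, Graph invariants related to statistical mechanical models: examples and problems, {\em Journal of Combinatorial Theory, Series B} 57 (1993) 207--227.
\bibitem{IKO} M.S. Im, M. Khovanov, V. Ostrik, Universal construction in monoidal and non-monoidal settings, the Brauer envelope, and pseudocharacters, arXiv:2303.02696.
\bibitem{Ja} U. Jannsen, Motives, numerical equivalence, and semi-simplicity, {\em Inventiones Mathematicae} 107 (1992) 447--452.
\bibitem{La} V.N. Latyshev, On Regev's theorem on identities in a tensor product of PI-algebras, {\em Uspekhi Matematicheskikh Nauk} 27:4 (1972) 213--214.
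\bibitem{Lo} L. Lov\'asz, Very large graphs, arXiv:0902.0132.
\bibitem{LS} L. Lov\'asz, B. Szegedy, Contractors and connectors of graph algebras, {\em Journal of Graph Theory} 60 (2009) 11--30.
\bibitem{Re} A. Regev, Asymptotic values for degrees associated with strips of Young diagrams, {\em Advances in Mathematics} 41 (1981) 115--136.
\bibitem{RS} G. Regts, B. Sevenster, Mixed partition functions and exponentially bounded edge-connection rank, arXiv:1807.04494.
\bibitem{Sch} A. Schrijver, Characterizing partition functions of the edge-coloring model by rank growth, {\em Journal of Combinatorial Theory, Series A} 136 (2015) 164--173.
\bibitem{Sz07} B. Szegedy, Edge coloring models and reflection positivity, {\em Journal of the American Mathematical Society} 20 (2007) 969--988.
\bibitem{Sz10} B. Szegedy, Edge coloring models as singular vertex coloring models, in: {\em Fete of Combinatorics and Computer Science}, Springer, Heidelberg, 2010, pp. 327--336.
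\bibitem{Wh} W. Whistler, Mixed partition functions are exactly the graph parameters of exponentially bounded edge-connection rank, arXiv:2607.27198.
\end{thebibliography}
}

\end{document}
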